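\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Sph}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Length}{\operatorname{Length}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-uniqueness of minimizers]{Non-uniqueness of minimizers on every
sub-Riemannian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a point of a complete sub-Riemannian or sub-Finsler manifold at
which the horizontal space is not the whole tangent space. We prove that the
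sphere of every closed ball about $p$, other than the whole manifold, contains
a point joined to $p$ by two distinct minimizers. Abnormal minimizers are
allowed, the rank may vary, and $p$ may be a singular point of any type.

The phenomenon is stable: for some $\eps>0$, the points near $p$ cannot be
joined to $p$ by a continuous family of curves whose lengths are optimal up to
the factor $1+\eps$. For strictly convex norms we also locate points with
several minimizers, and we give a lower bound for the dimension of their set
that is sharp in step two.

Finally, we determine the open geodesically convex subsets of all
sub-Riemannian Carnot groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\textbf{Introduction}}

Near a point $p$ of a Riemannian manifold, every point is joined to $p$ by a
unique minimizer, and this minimizer depends continuously on its endpoint. By a
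theorem of Whitehead \cite{Whi}, the point $p$ also has arbitrarily small convex
neighborhoods. In the Heisenberg group all these properties fail.

This paper addresses the question whether they must always fail. In particular,
can the minimizers from $p$ be locally unique if a sub-Riemannian structure is
not Riemannian at $p$? The usual tool for such questions is the exponential map.
It does not see strictly abnormal minimizers, which can branch and lose
smoothness even in analytic manifolds \cite{RSS}, and for a general norm it is
not defined at all.

We shall show that the answer is negative, with no further assumption on the
structure. The proof does not use the equations of geodesics. It combines the
Borsuk--Ulam theorem with a symmetry that is present in the metric tangent space
at every such point.

\subsection{Setting, notation, and earlier results}
Let $M$ be a connected smooth manifold of dimension $n$. Let $X_1,\dots,X_m$ be
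smooth vector fields on $M$, not necessarily independent. We write $\Delta^j_x$
for the span at $x$ of their brackets of length at most $j$, and we set
$\Delta=\Delta^1$ and $\Delta^0=0$. We always assume that
$\bigcup_j\Delta_x^j=T_xM$ for all $x$.

Let $\|\cdot\|_x$ be norms on $\R^m$ that depend continuously on $x\in M$. An
absolutely continuous curve $\gamma$ is \emph{horizontal}, with \emph{control}
$u\in L^\infty$, if $\dot\gamma=\sum_iu_iX_i(\gamma)$ almost everywhere. The
infimum of $\int\|u\|_\gamma$ over the horizontal curves between two points is a
length distance $d$, which induces the topology of $M$. We call $(M,d)$ a
\emph{sub-Finsler manifold}, and a \emph{sub-Riemannian manifold} if every
$\|\cdot\|_x$ is the Euclidean norm. Open balls, closed balls and spheres are
denoted by $B(p,r)$, $\bar B(p,r)$ and $S(p,r)$.

\begin{definition}[Maxwell set]
In a metric space, a \emph{minimizer} from $p$ to $q$ is a curve $\gamma$ from
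$p$ to $q$, defined on $[0,1]$, with $d(\gamma(t),\gamma(t'))=|t-t'|\,d(p,q)$.
The \emph{Maxwell set} $\Max(p)$ consists of the points $q$ for which there are
at least two minimizers from $p$ to $q$.
\end{definition}

The closest earlier work concerns sub-Riemannian manifolds and is due to
Agrachev \cite{Agr}, see also \cite[Chapters 11 and 12]{ABB}. If
$\Delta_p\ne T_pM$, then the distance from $p$ is not smooth on any punctured
neighborhood of $p$. This does not produce Maxwell points, since a single
abnormal minimizer already destroys smoothness. If $\Delta_p^2\neq\Delta_p$, an
argument based on the Goh condition gives arbitrarily short normal geodesics from
$p$ that are not minimizing. Thus in that case the cut locus is known to
accumulate at $p$.

When there are no abnormal minimizers, the relation between the cut locus and the
Maxwell set is well understood, and the latter is dense in the former. We refer
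to Rifford and Tr\'elat \cite{RT} and to Borza and Klingenberg \cite{BK}.
Hakavuori and Le Donne \cite{HL} proved that every non-Abelian Carnot group with
a strictly convex norm contains a minimizer that cannot be prolonged. In
particular groups, Maxwell points are commonly found as fixed points of
isometries, see for instance \cite{RS}. A general manifold has no isometries,
however, and a tie between two minimizers of the tangent space may be broken by
the terms of higher order.

Regarding convexity, Monti and Rickly \cite{MR} proved that a geodesically convex
subset of the first Heisenberg group is the whole group as soon as it contains
three points that are not on one geodesic.

\subsection{Statement of the results}
Our main result is the following.

\begin{theorem}\label{thm:sphere}
Let $M$ be a sub-Finsler manifold and let $p\in M$ satisfy $\Delta_p\neq T_pM$.
Let $r>0$ be such that $\bar B(p,r)$ is compact and different from $M$. Then
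$$S(p,r)\cap\Max(p)\neq\emptyset .$$
\end{theorem}

The hypothesis on $r$ holds for all small $r$, and for all $r$ if $M$ is complete
and not compact. In particular, \emph{a sub-Riemannian structure is Riemannian
near $p$ if and only if the minimizers from $p$ to nearby points are unique}. The
theorem includes the points where $\Delta^2_p=\Delta_p$, such as Martinet points,
at which the Goh condition gives no information.

We deduce Theorem \ref{thm:sphere} from a statement about almost minimizing
curves. It has content also for norms that are not strictly convex, where
uniqueness already fails in vector spaces.

\begin{theorem}\label{thm:steering}
Let $M$ be a sub-Finsler manifold and let $\Delta_p\neq T_pM$. There is $\eps>0$
with the following property. For no neighborhood $U$ of $p$ is there a continuous
map $H:U\times[0,1]\to M$ such that, for all $q\in U$,
$$H(q,0)=p,\qquad H(q,1)=q,\qquad \Length(H(q,\cdot))\le(1+\eps)\,d(p,q).$$
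\end{theorem}

Here is the plan of the proof. Such a map $H$ allows one to contract the space of
almost minimizing paths between two points of the tangent space, at the price of
a slightly larger error. For a suitable pair of points, this space carries an
involution without fixed points. Iterating the contraction, we map spheres of
high dimension equivariantly into it, and this contradicts the Borsuk--Ulam
theorem.

Next we consider the size of the Maxwell set.

\begin{theorem}\label{thm:size}
Let $M$ be a sub-Finsler manifold and suppose that $\|\cdot\|_p$ is strictly
convex. Suppose that
$$k:=\sum_{j\ \mathrm{even}}\dim\big(\Delta^j_p/\Delta^{j-1}_p\big)\ge1 .$$
Then, in any chart, $\Max(p)$ has positive $k$-dimensional Hausdorff measure in
every neighborhood of $p$.
\end{theorem}

Proposition \ref{prop:location} says where these points are. If
$\Delta_p^2=T_pM$, then $k$ is the corank of $\Delta_p$. The bound is attained in
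groups of Heisenberg type, whose cut locus is the center \cite{AG}. We do not
know whether the corank is a lower bound in higher step.

Our last result is about convexity. We call a set \emph{weakly convex} if any two
of its points are joined by at least one minimizer contained in the set.

\begin{theorem}\label{thm:convex}
\textup{(i)} Let $M$ be a sub-Riemannian manifold with $\Delta$ of constant rank,
and let $\Delta^2_p\ne\Delta_p$. Then $p$ has a neighborhood all of whose weakly
convex subsets have empty interior.

\textup{(ii)} Let $\G$ be a sub-Riemannian Carnot group with first layer $V_1$.
Let $Z$ be the space of central vectors of $V_1$, and let $\G'$ be the subgroup
generated by its orthogonal complement in $V_1$, so that $\G=Z\times\G'$. The
open weakly convex subsets of $\G$ are exactly the sets $C_0\times\G'$ with
$C_0\subset Z$ open and convex. In particular, if $Z=0$, then the only weakly
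convex set with an interior point is $\G$.
\end{theorem}

\section{\textbf{An obstruction to continuous families of paths}}

In this section $(Y,\rho)$ is a geodesic metric space whose closed balls are
compact, and $o\in Y$ is a base point.

\begin{definition}[Steering]
Let $\eta>0$. An \emph{$\eta$-steering} is a continuous map
$H:\bar B(o,2)\times[0,1]\to Y$ such that, for all $x,t,t'$,
$$H(x,0)=o,\qquad H(x,1)=x,\qquad H(o,t)=o,$$
$$\rho\big(H(x,t),H(x,t')\big)\le|t-t'|\,\rho(o,x)+\eta .$$
\end{definition}

Fix $z\in Y$ with $\rho(o,z)=1$. Let $P$ be the space of continuous paths
$c:[0,1]\to Y$ from $o$ to $z$, with the uniform distance $\rho_\infty$. Let
$\iota$ be an isometry of $Y$ with $\iota^2=\mathrm{id}$ that preserves the set
$\{o,z\}$. It induces an isometric involution $\tau$ of $P$, given by
\begin{equation}\label{eq:tau}
(\tau c)(t)=\begin{cases}
\iota(c(t))&\text{if $\iota$ fixes $o$ and $z$},\\
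\iota(c(1-t))&\text{if $\iota$ exchanges $o$ and $z$}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:BU}
If $\tau$ fixes no minimizer from $o$ to $z$, then there is $\eta\in(0,1]$ for
which no $\eta$-steering exists.
\end{proposition}

We need two lemmas. For $a\ge0$ set
$$P_a:=\{c\in P:\ \rho(c(t),c(t'))\le|t-t'|+a\ \text{ for all }t,t'\}.$$
These sets are $\tau$-invariant and increase with $a$, and $P_0$ is the set of
minimizers.

\begin{lemma}\label{lem:odd}
If $\tau$ has no fixed point in $P_0$, then there are $\alpha\in(0,1]$, an
integer $N\geq1$ and a continuous map $\Phi:P_\alpha\to\R^N\setminus\{0\}$ with
$\Phi\circ\tau=-\Phi$.
\end{lemma}

\begin{proof}
Let $a_j\to0$ and $c_j\in P_{a_j}$. The paths $c_j$ stay in a compact ball, so a
subsequence converges at all rational times. The limit is $1$-Lipschitz, hence it
extends to an element of $P_0$. By the inequality defining $P_{a_j}$, the
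convergence is uniform. In particular $P_0$ is compact.

For $b\in P_0$, the continuous function
$\phi_b(c):=\rho_\infty(c,b)-\rho_\infty(\tau c,b)$ on $P$ satisfies
$\phi_b\circ\tau=-\phi_b$ and $\phi_b(b)\neq0$. By compactness there are
$b_1,\dots,b_N$ such that $\Phi:=(\phi_{b_1},\dots,\phi_{b_N})$ has no zero in
$P_0$. By the first paragraph, $\Phi$ has no zero in $P_\alpha$ if $\alpha$ is
small.
\end{proof}

\begin{lemma}\label{lem:contract}
Let $H$ be an $\eta$-steering and let $\eta\le a\le1$. There is a homotopy
$R_\theta:P_a\to P_{3a}$, $\theta\in[0,1]$, such that $R_0$ is the inclusion and
$R_1$ is constant.
\end{lemma}

\begin{proof}
For $c\in P_a$ we have $\rho(o,c(\theta))\le\theta+a\le2$. So we can set $R_0c=c$
and, for $\theta>0$,
$$(R_\theta c)(t):=\begin{cases}
H(c(\theta),t/\theta)&\text{if }t\le\theta,\\
c(t)&\text{if }t\ge\theta .
\end{cases}$$
This path depends continuously on $(\theta,c)$. At $\theta=0$ this holds because
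$H(x,\cdot)\to o$ uniformly as $x\to o$. Moreover $R_1c=H(z,\cdot)$ for all $c$.

If $t,t'\le\theta$, then
$$\rho\big(R_\theta c(t),R_\theta c(t')\big)
\le\frac{|t-t'|}{\theta}(\theta+a)+\eta\le|t-t'|+2a .$$
If $t,t'\ge\theta$, the same distance is at most $|t-t'|+a$. If
$t\le\theta\le t'$, we add the two estimates. Hence $R_\theta c\in P_{3a}$.
\end{proof}

The extension over hemispheres in the next proof is a standard device, see
\cite[Chapters 5 and 6]{Mat}.

\begin{proof}[Proof of Proposition \ref{prop:BU}]
Take $\alpha,N,\Phi$ from Lemma \ref{lem:odd} and set $\eta:=3^{-N}\alpha$.
Suppose that $H$ is an $\eta$-steering. For $j=0,\dots,N$ we construct continuous
maps
$$f_j:\Sph^j\to P_{3^j\eta}\qquad\text{with}\qquad
f_j(-\omega)=\tau f_j(\omega).$$
Let $f_0(1):=H(z,\cdot)$ and $f_0(-1):=\tau f_0(1)$. Given $f_j$ with $j<N$, apply
Lemma \ref{lem:contract} with $a=3^j\eta$. For $\omega\in\Sph^j$ and
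$\theta\in[-1,1]$ set
$$f_{j+1}\big(\sqrt{1-\theta^2}\,\omega,\ \theta\big):=\begin{cases}
R_\theta f_j(\omega)&\text{if }\theta\ge0,\\
\tau R_{-\theta}f_j(-\omega)&\text{if }\theta\le0 .
\end{cases}$$
The two formulas agree for $\theta=0$, and they do not depend on $\omega$ for
$\theta=\pm1$. So $f_{j+1}$ is well defined, continuous and equivariant.

Now $\Phi\circ f_N$ is a continuous odd map from $\Sph^N$ to
$\R^N\setminus\{0\}$. This contradicts the Borsuk--Ulam theorem.
\end{proof}

\section{\textbf{Symmetries of the tangent space}}\label{sec:tangent}

Fix a point $p$ of a sub-Finsler manifold with $\Delta_p\neq T_pM$. The
\emph{weights} $w_1\le\dots\le w_n$ at $p$ are defined by $w_i=j$ if
$\dim\Delta_p^{j-1}<i\le\dim\Delta^j_p$. We have $w_1=1$, since otherwise all
brackets would vanish at $p$, and $s:=w_n\ge2$. In particular $n\ge2$. For
$x\in\R^n$ and real $\lambda\ne0$ set
$$\delta_\lambda x:=(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n),\qquad
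|x|:=\max_i|x_i|^{1/w_i}.$$

We use the following description of the tangent space, valid at regular and
singular points alike. It is due to Bella\"iche \cite{Bel}, see also
\cite[Chapter 10]{ABB}. For continuously varying norms, part (c) follows from
the convergence theorem of \cite{ALN}.

\begin{theorem}[Nilpotent approximation]\label{thm:nil}
There are coordinates centered at $p$, called privileged, with the following
properties.
\begin{itemize}
\item[(a)] As $\lambda\to0^+$, the fields $\lambda(\delta_{1/\lambda})_*X_i$
converge smoothly on compact sets to bracket-generating fields
$\hat X_i=\sum_ja_{ij}\partial_j$ on $\R^n$. The $a_{ij}$ are polynomials with
$a_{ij}\circ\delta_\lambda=\lambda^{w_j-1}a_{ij}$.
\item[(b)] There is $C$ such that $C^{-1}|x|\le d(p,x)\le C|x|$ near $p$.
\item[(c)] Let $\hat d$ be the distance defined by the $\hat X_i$ and the norm
$\|\cdot\|_p$. As $\lambda\to0^+$, the functions
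$\lambda^{-1}d(\delta_\lambda x,\delta_\lambda y)$ converge to $\hat d(x,y)$
uniformly on compact subsets of $\R^n\times\R^n$.
\end{itemize}
\end{theorem}

The identity in (a) is polynomial in $\lambda$, so it holds for negative
$\lambda$ as well. Hence, if a curve $\gamma$ has control $u$ for the fields
$\hat X_i$, then $\delta_\lambda\gamma$ has control $\lambda u$. Therefore
\begin{equation}\label{eq:hom}
\hat d(\delta_\lambda x,\delta_\lambda y)=|\lambda|\,\hat d(x,y)
\qquad\text{for all real }\lambda\neq0 .
\end{equation}
It follows that $\hat d(0,x)$ is comparable to $|x|$. So $(\R^n,\hat d)$ has
compact closed balls and is geodesic.

Every minimizer of length $\ell$ for $\hat d$ is horizontal, with a control
satisfying $\|u\|_p\le\ell$ almost everywhere. Indeed, one joins the points of
finer and finer subdivisions by almost optimal controls of constant norm, and
takes a weak limit.

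We now look for a point $z$ and an isometry $\iota$ to which Proposition
\ref{prop:BU} applies, with $o=0$. There are two cases.

\subsection{First case: some weight is even}
Write $\R^n=E\oplus O$, where $E$ is spanned by the coordinate vectors of even
weight and $O$ by those of odd weight. By \eqref{eq:hom}, the map $\delta_{-1}$
is an isometric involution. Its fixed set is $E$.

\begin{lemma}\label{lem:even}
Let $z\in E$ with $\hat d(0,z)=1$, and let $\iota=\delta_{-1}$. Then the
involution \eqref{eq:tau} fixes no minimizer from $0$ to $z$.
\end{lemma}

\begin{proof}
A fixed minimizer would be a horizontal curve contained in $E$. If $x\in E$ and
$w_j$ is even, then $a_{ij}(x)=a_{ij}(\delta_{-1}x)=-a_{ij}(x)$, so
$a_{ij}(x)=0$. Hence the coordinates of even weight are constant along the curve.
The other coordinates vanish, so the curve is constant, whereas $z\neq0$.
\end{proof}

\subsection{Second case: all weights are odd}
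This happens, for example, at a Martinet point, where the weights are $(1,1,3)$.
Now $\delta_{-1}=-\mathrm{id}$ fixes only the origin, and we use an isometry that
exchanges the two endpoints.

\begin{lemma}\label{lem:allodd}
Suppose that all weights are odd. Let $z$ be a point of the $x_n$-axis with
$\hat d(0,z)=1$. Then $\iota(x):=z-x$ is an isometry of $\hat d$, and the
involution \eqref{eq:tau} fixes no minimizer from $0$ to $z$.
\end{lemma}

\begin{proof}
The polynomials $a_{ij}$ have weighted degree less than $s=w_n$, so they do not
depend on $x_n$. Thus the translation by $z$ is an isometry, and so is its
composition $\iota$ with $\delta_{-1}$.

If $c$ is a minimizer fixed by $\tau$, then $c(1/2)=z-c(1/2)$. So $c(1/2)=z/2$
and $\hat d(0,z/2)=1/2$. On the other hand $z/2=\delta_\lambda z$ with
$\lambda=2^{-1/s}$, and \eqref{eq:hom} gives $\hat d(0,z/2)=2^{-1/s}>1/2$.
\end{proof}

In both cases a point $z$ as required exists by \eqref{eq:hom}. Proposition
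\ref{prop:BU} now gives the following.

\begin{corollary}\label{cor:tangent}
There is $\eta\in(0,1]$ such that $(\R^n,\hat d)$, with base point $0$, has no
$\eta$-steering.
\end{corollary}

\section{\textbf{Non-uniqueness of minimizers}}

In this section we return to the manifold and prove Theorems \ref{thm:steering},
\ref{thm:sphere} and \ref{thm:size}, in this order. We keep the notation of
Section \ref{sec:tangent}.

\subsection{Almost minimizers cannot be chosen continuously}

\begin{proof}[Proof of Theorem \ref{thm:steering}]
Let $\eta$ be as in Corollary \ref{cor:tangent} and set $\eps:=\eta/7$. Suppose
that $H$ exists.

We first reparametrize the curves. Arc length need not depend continuously on
$q$, so we use the distance from $p$ instead. Fix $q\ne p$ and set $D:=d(p,q)$.
Let $\ell(t)$ be the length of $H(q,\cdot)$ on $[0,t]$, and let
$$\mu(t):=\max_{t'\le t}d(p,H(q,t')),\qquad
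\theta_q(t):=\frac{\mu(t)+\eps Dt}{\mu(1)+\eps D}.$$
Since $D\le d(p,H(q,t))+\ell(1)-\ell(t)$ and $\ell(1)\le(1+\eps)D$, we have
$$\ell(t)-\eps D\le\mu(t)\le\ell(t).$$
Hence, for $t'\le t$,
$$\ell(t)-\ell(t')\le\mu(t)-\mu(t')+\eps D
\le\big(\theta_q(t)-\theta_q(t')\big)(1+2\eps)D+\eps D .$$

The maps $\theta_q$ are increasing homeomorphisms of $[0,1]$ that depend
continuously on $q$. Set $\tilde H(q,t):=H(q,\theta_q^{-1}(t))$ and
$\tilde H(p,t):=p$. Then $\tilde H$ is continuous, also at $q=p$ because
$d(p,\tilde H(q,t))\le(1+\eps)d(p,q)$. Moreover
\begin{equation}\label{eq:repar}
d\big(\tilde H(q,t),\tilde H(q,t')\big)\le\big(|t-t'|+3\eps\big)\,d(p,q).
\end{equation}

Now we rescale in privileged coordinates. For $\hat d(0,x)\le2$ and small
$\lambda>0$, set
$$H_\lambda(x,t):=\delta_{1/\lambda}\tilde H(\delta_\lambda x,t).$$
By Theorem \ref{thm:nil}(c), the point $\tilde H(\delta_\lambda x,t)$ lies in
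$B(p,4\lambda)$. So $H_\lambda$ is well defined and, by (b), takes values in a
compact set independent of $\lambda$. Then (c) and \eqref{eq:repar} give
$$\hat d\big(H_\lambda(x,t),H_\lambda(x,t')\big)
\le|t-t'|\,\hat d(0,x)+6\eps+o(1)$$
as $\lambda\to0$, uniformly in $x,t,t'$. For small $\lambda$ the map $H_\lambda$
is thus an $\eta$-steering, which contradicts Corollary \ref{cor:tangent}.
\end{proof}

\subsection{Every sphere meets the Maxwell set}

\begin{observation}\label{obs:cont}
Suppose that $\bar B(p,r)$ is compact. Since $M$ is a locally compact length
space, a slightly larger closed ball is compact too. By the Arzel\`a--Ascoli
theorem, every $q\in\bar B(p,r)$ is reached by a minimizer from $p$. By the same
theorem, on $\bar B(p,r)\setminus\Max(p)$ the unique minimizer $\gamma_q$ depends
continuously on $q$ in the uniform topology.
\end{observation}

The next lemma propagates uniqueness from a sphere to its ball. Its proof is a
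version of Borsuk's separation criterion, and requires no regularity of the
sphere.

\begin{lemma}\label{lem:fill}
Let $n\geq2$, and let $\bar B(p,r)$ be compact and different from $M$. If
$S(p,r)$ does not meet $\Max(p)$, then neither does $B(p,r)$.
\end{lemma}

\begin{proof}
The set $S:=S(p,r)$ is compact and nonempty, and $h(q,t):=\gamma_q(t)$ is
continuous on $S\times[0,1]$. We claim that the image of $h$ contains $B(p,r)$.

Suppose that it omits $x\in B(p,r)$. Choose $y\notin\bar B(p,r)$ and set
$M':=M\setminus\{x,y\}$, a connected manifold. Then $h$ is a homotopy in $M'$
from the constant map $p$ to the inclusion of $S$.

Let $W$ be a compact neighborhood of $S$ in $M'$. Extend $h$ to $W\times\{0\}$ by
the constant $p$, and to $W\times\{1\}$ by the inclusion. Since $M'$ is an
absolute neighborhood retract, $h$ extends further to a neighborhood of
$(S\times[0,1])\cup(W\times\{0,1\})$ in $W\times[0,1]$. Hence $S$ has an open
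neighborhood $V\subset M'$ whose inclusion in $M'$ is homotopic to a constant.

Take a smooth function $f:M\to[0,1]$ that equals $1$ on $\bar B(p,r)$ and has
compact support in $B(p,r)\cup V$. Take also a smooth embedded arc $A$ from $x$
to $y$. Let $c\in(0,1)$ be a regular value of both $f$ and $f|_A$. Then
$\Sigma:=f^{-1}(c)$ is a compact hypersurface without boundary, contained in $V$
and transverse to $A$. Since $f(x)=1$ and $f(y)=0$, it meets $A$ in an odd number
of points.

On the other hand, $A\cap M'$ is a closed one-dimensional submanifold of $M'$
without boundary. The inclusion of $\Sigma$ is homotopic in $M'$ to a constant,
which can be taken outside $A$. This contradicts the homotopy invariance of the
intersection number modulo $2$, and the claim follows.

Thus every $x\in B(p,r)$ lies on some $\gamma_q$ with $q\in S$. Two distinct
minimizers from $p$ to $x$, followed by the rest of $\gamma_q$, would give two
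distinct minimizers from $p$ to $q$. So $x\notin\Max(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Suppose that $S(p,r)\cap\Max(p)=\emptyset$. By Lemma \ref{lem:fill} and
Observation \ref{obs:cont}, the map $H(q,t):=\gamma_q(t)$ is well defined and
continuous on $B(p,r)\times[0,1]$. This contradicts Theorem \ref{thm:steering}.
\end{proof}

\subsection{Location and size of the Maxwell set}
In this subsection $\|\cdot\|_p$ is strictly convex. We use the following result
of Hakavuori and Le Donne. For Euclidean norms it was first proved by Monti,
Pigati and Vittone \cite{MPV}. Dilations of Carnot groups are also denoted by
$\delta_\lambda$.

\begin{theorem}[{\cite[Corollary 1.4]{HL}}]\label{thm:HL}
Let $\G$ be a sub-Finsler Carnot group, let $g$ be an isometric embedding of an
open interval into $\G$, and let $T$ be a point of the interval. There is a
sequence $h_j\to0^+$ such that the curves
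$t\mapsto\delta_{1/h_j}\big(g(T)^{-1}g(T+h_jt)\big)$ converge locally uniformly
to a curve $\sigma$ whose projection to the normed space $\G/[\G,\G]$ is an
isometric embedding of $\R$.
\end{theorem}

If the norm is strictly convex, this projection is a straight line. Since
$\sigma$ is horizontal, we then have $\sigma(t)=\exp(tv)$ for a horizontal unit
vector $v$.

\begin{lemma}\label{lem:stop}
If $\gamma$ is a nonconstant minimizer for $\hat d$ with $\gamma(0)=0$, then
$\gamma(t)\notin E$ for $0<t<1$.
\end{lemma}

\begin{proof}
Parametrize $\gamma$ by arc length on $[0,\ell]$, with a control $u$ such that
$\|u\|_p\le1$. Suppose that $\gamma(T)\in E$ with $0<T<\ell$. Let $\tilde u$ be
equal to $-u$ on $[0,T]$ and to $u$ on $(T,\ell]$. The trajectory of $\tilde u$
from $0$ is $\delta_{-1}\gamma$ on $[0,T]$ and $\gamma$ on $[T,\ell]$. So it also
ends at $\gamma(\ell)$.

Let $\G$ be the free Carnot group of rank $m$ and step $s$, with the norm
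$\|\cdot\|_p$ on its first layer. By homogeneity, the $\hat X_i$ generate a
nilpotent Lie algebra of step at most $s$. Its elements are complete, because
their $j$-th coefficient depends only on variables of weight less than $w_j$.
Hence $\G$ acts on $\R^n$ on the right, and the orbit map of $0$ sends horizontal
curves to horizontal curves with the same control. This map is $1$-Lipschitz.
Therefore the trajectories $g$ and $\tilde g$ of $u$ and $\tilde u$, starting
from the identity of $\G$, are isometric embeddings of $[0,\ell]$.

The map $\delta_{-1}$ is an automorphism of $\G$ that commutes with the
dilations, and
$$\tilde g(T)^{-1}\tilde g(T+t)=\begin{cases}
\delta_{-1}\big(g(T)^{-1}g(T+t)\big)&\text{if }t\le0,\\
g(T)^{-1}g(T+t)&\text{if }t\ge0 .
\end{cases}$$
By Theorem \ref{thm:HL}, along some sequence of scales the blow-ups of $g$ at $T$
converge to $t\mapsto\exp(tv)$. Along the same sequence, those of $\tilde g$
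converge to $t\mapsto\exp(|t|v)$. This curve is not injective, so it is not a
limit of isometric embeddings.
\end{proof}

We now show that uniqueness on a small disc transverse to $E$ would force a
minimizer to cross $E$. Topological arguments that prolong unique minimizers are
classical in Riemannian geometry, compare \cite{Wol}.

\begin{proposition}\label{prop:location}
For every $\beta>0$ there is $r_0>0$ with the following property. For every
$z\in E$ with $0<|z|<r_0$ there is $y\in O$ such that $|y|\le\beta|z|$ and, in
privileged coordinates, $z+y\in\Max(p)$.
\end{proposition}

\begin{proof}
Suppose that the conclusion fails for a sequence $z_j\to0$ in $E\setminus\{0\}$.
Set $\lambda_j:=|z_j|$ and $\zeta_j:=\delta_{1/\lambda_j}z_j$. We may assume that
$\zeta_j\to\zeta\in E$, with $|\zeta|=1$. The set $Q:=\{y\in O:|y|\le\beta\}$ is a
compact convex neighborhood of $0$ in $O$.

For $y\in Q$ and $j$ large, there is exactly one minimizer from $p$ to
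$\delta_{\lambda_j}(\zeta_j+y)$. Let $\gamma_{j,y}$ be its image under
$\delta_{1/\lambda_j}$. By Observation \ref{obs:cont} it depends continuously on
$y$. By Theorem \ref{thm:nil}, all these curves lie in one compact set, and
\begin{equation}\label{eq:almost}
\hat d\big(\gamma_{j,y}(t),\gamma_{j,y}(t')\big)
=|t-t'|\,\hat d(0,\zeta_j+y)+o(1)
\end{equation}
as $j\to\infty$, uniformly in $y,t,t'$.

Let $\pi$ be the projection onto $O$ along $E$. On compact sets it is uniformly
continuous with respect to $\hat d$. So, by \eqref{eq:almost}, there is
$t_0\in(0,1)$ such that, for all large $j$, the continuous map
$$y\longmapsto\pi\big(\gamma_{j,y}(1)\big)-\pi\big(\gamma_{j,y}(t_0)\big)
=y-\pi\big(\gamma_{j,y}(t_0)\big)$$
sends $Q$ into $Q$. By Brouwer's theorem it has a fixed point $y_j$. This means
that $\gamma_{j,y_j}(t_0)\in E$.

Pass to a subsequence with $y_j\to y$. By \eqref{eq:almost} and the compactness
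argument of Lemma \ref{lem:odd}, a further subsequence of $\gamma_{j,y_j}$
converges uniformly to a minimizer $\gamma$ for $\hat d$ from $0$ to
$\zeta+y\ne0$. We have $\gamma(t_0)\in E$, which contradicts Lemma
\ref{lem:stop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
We have $\dim E=k$. Let $U$ be a neighborhood of $p$ in the privileged chart. By
Proposition \ref{prop:location}, the linear projection of $\Max(p)\cap U$ onto
$E$ contains a punctured neighborhood of $0$ in $E$. The conclusion follows,
since linear maps and changes of chart are locally Lipschitz.
\end{proof}

\section{\textbf{Convex sets}}

In this section $M$ is sub-Riemannian and $\Delta$ has constant rank. We write
$\langle\cdot,\cdot\rangle$ for the induced scalar product on $\Delta$, and
$\nabla\phi=\sum_i(X_i\phi)X_i$ for the horizontal gradient.

Let $\xi\in T_x^*M$ annihilate $\Delta_x$. For horizontal fields $V$ and $W$, the
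number $\xi([V,W](x))$ depends only on $V(x)$ and $W(x)$. It defines a
skew-symmetric form $\omega_\xi$ on $\Delta_x$. Let $\K_x\subset\Delta_x$ be the
intersection of the kernels of all the forms $\omega_\xi$.

We shall use Bony's invariance theorem \cite[Th\'eor\`eme 2.1]{Bon}, which reads
as follows in a chart. Let $F$ be a closed set and $Y$ a Lipschitz vector field.
Suppose that, whenever an open Euclidean ball disjoint from $F$ has a point
$x\in F$ on its boundary, $Y(x)$ is tangent to that boundary. Then every integral
curve of $Y$ that meets $F$ stays in $F$.

\begin{proposition}\label{prop:invariant}
Let $\Omega$ be the interior of a weakly convex set $C$. Let $Y$ be a smooth
horizontal vector field, defined on an open set, with $Y(x)\perp\K_x$ for all
$x$. Then every integral curve of $Y$ that meets $\Omega$ stays in $\Omega$.
\end{proposition}

\begin{proof}
Let $x\notin\Omega$, and let $\phi$ be a smooth function near $x$ with
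$\phi(x)=0$ and $\{\phi>0\}\subset\Omega$. We claim that $\nabla\phi(x)\in\K_x$.
This gives $Y\phi(x)=0$, and then Bony's theorem for $F=M\setminus\Omega$ ends
the proof.

Suppose instead that $\omega_\xi(v,\nabla\phi(x))\neq0$ for some $\xi$ and some
$v\in\Delta_x$. By skew-symmetry we may take $v$ to be a unit vector orthogonal
to $\nabla\phi(x)$. Choose $\lambda_0\in T^*_xM$ with
$\sum_i\lambda_0(X_i)X_i(x)=v$. For $b\in\R$, let $\gamma$ be the normal geodesic
with initial covector $\lambda_0+b\xi$, and let $\lambda(t)$ be its covector at
time $t$. With $h_i=\lambda(X_i)$, Hamilton's equations give
$$\dot\gamma=\sum_ih_iX_i,\qquad \dot h_i=\sum_jh_j\,\lambda([X_j,X_i]).$$
The numbers $h_i(0)$ do not depend on $b$. Hence $\dot\gamma(0)=v$ and
$$(\phi\circ\gamma)'(0)=0,\qquad
(\phi\circ\gamma)''(0)=c_0+b\,\omega_\xi(v,\nabla\phi(x)),$$
where $c_0$ does not depend on $b$. Fix $b$ so that the second derivative is
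positive. Then $\gamma(\pm T)\in\Omega$ for all small $T>0$.

We now use the usual calibration of short normal geodesics, see
\cite[Chapter 4]{ABB}. Since $v\ne0$, the method of characteristics gives a
smooth function $a$ near $x$ with $\langle\nabla a,\nabla a\rangle=1$ and
$da_x=\lambda_0+b\xi$. The flow $\Psi_t$ of $\nabla a$ satisfies
$\Psi_t(x)=\gamma(t)$. Along a horizontal curve, $a$ increases by at most the
length, with equality only for reparametrized integral curves of $\nabla a$.

Fix a small $T$ as above, such that $a$ is defined on a neighborhood of the
compact ball $\bar B(x,4T)$. Let $x'$ be close to $x$. A curve of length at most
$2T$ from $\Psi_{-T}(x')$ stays in that ball. So the arc $\Psi_t(x')$,
$|t|\le T$, is, up to parametrization, the only minimizer between its endpoints.
These endpoints lie in $\Omega$, and hence $x'\in C$. Thus $C$ contains a
neighborhood of $x$, which contradicts $x\notin\Omega$.
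\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
(i) Since $\Delta^2_p\neq\Delta_p$, there are an index $j$ and a smooth $1$-form
$\xi$ near $p$, annihilating $\Delta$, such that $\omega_\xi(X_j,\cdot)\neq0$ at
$p$. Define a horizontal field $Y$ by
$\langle Y,\cdot\rangle=\omega_\xi(X_j,\cdot)$. It is smooth, orthogonal to $\K$,
and nonzero at $p$. So $p$ has a neighborhood $U$ that every integral curve of
$Y$ leaves. By Proposition \ref{prop:invariant}, weakly convex subsets of $U$
have empty interior.

(ii) In a Carnot group, $\K$ is the left-invariant distribution defined by $Z$.
Proposition \ref{prop:invariant} applies to the left-invariant fields of $V_1$
that are orthogonal to $Z$, whose flows are right translations. So the interior
of a weakly convex set is invariant under right translations by $\G'$. That is,
it has the form $C_0\times\G'$ with $C_0\subset Z$ open.

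The splitting $\G=Z\times\G'$ is an orthogonal product of metric spaces. Its
minimizers are therefore the pairs formed by a segment of $Z$ and a minimizer of
$\G'$. Hence $C_0\times\G'$ is weakly convex if and only if $C_0$ is convex.
\end{proof}

\end{document}
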